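\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Transcendence of the Generating Function and\\ Monotonicity of the Ratios for Polycubes in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_d(n)$ count the $n$-cell polycubes in $\Z^d$ up to translation, and let $\lambda_d$ be their growth constant. Two old questions about this sequence are whether its generating function is algebraic, and whether the ratios $r_n=A_d(n+1)/A_d(n)$ increase. Neither has been settled in any dimension $d\ge2$. We prove the following.
\begin{itemize}
\item For every sufficiently large even $d$, the series $\sum_n A_d(n)z^n$ is transcendental.
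\item For every sufficiently large $d$, the sequence $(r_n)_{n\ge1}$ is strictly increasing.
\item For the same $d$, any two consecutive counts enclose the growth constant: $(1+1/n)^2r_n$ increases to $\lambda_d$, and $(1+1/n)^{5/2}r_n$ decreases to $\lambda_d$.
\end{itemize}
\end{abstract}

\section{Introduction}

A \emph{polycube} is a finite set of cells of $\Z^d$ that is connected through $(d-1)$-dimensional faces. It is called a \emph{polyomino} when $d=2$, and a \emph{site animal} in statistical physics. Write $A_d(n)$ for the number of $n$-cell polycubes up to translation. Klarner~\cite{Kl} showed that $A_d(n)^{1/n}$ has a limit $\lambda_d$, and Madras~\cite{Ma99} showed that $r_n=A_d(n+1)/A_d(n)$ has the same limit (see also~\cite{MP}).

Much of the later work concerns the value of $\lambda_d$. In the plane, $\lambda_2\ge4.0025$~\cite{BRS}. Barequet and Shalah~\cite{BS}, whose paper is our starting point, proved $\lambda_2\le4.5252$, and this has since been lowered to $4.5238$~\cite{Bui2} and $4.29569$~\cite{Epi}. They also gave the bound $\lambda_d\le(2d-2)e+1/(2d-2)$. For the behavior as $d\to\infty$, see~\cite{BBR,GP}.

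Behind these estimates lie two questions about the sequence itself. The first is whether it has a formula. Many restricted families have rational or algebraic generating functions~\cite{BB}. Negative results are known for other restricted families~\cite{BR}, and for the two-variable series of some bond models~\cite{Re}, but they do not transfer to $\sum_nA_d(n)z^n$. Madras's bound $A_d(n)\le Cn^{-(d-1)/d}\lambda_d^n$~\cite{Ma95} shows that this series is not rational. The usual test for transcendence inspects the leading asymptotics of the coefficients~\cite{Fl}. It is of no use in high dimensions, because the factor $n^{-5/2}$ that appears there is typical of algebraic functions.

The second question is whether $r_n$ increases \cite[Problem~14.3.7]{BGK}. A positive answer makes every ratio a lower bound on $\lambda_d$; Bui~\cite{Bui1} derives further consequences.

We answer both questions in high dimensions. Theorem~\ref{thm:trans} states that the generating function is \emph{transcendental} for all large even $d$. The obstruction is produced by long loops, and it first shows in a derivative of order about $d/2$. Theorem~\ref{thm:ratio} states that for all large $d$ the ratios increase, and that
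\[
 \Big(1+\frac1n\Big)^{2}\,\frac{A_d(n+1)}{A_d(n)}\;<\;\lambda_d\;<\;\Big(1+\frac1n\Big)^{5/2}\,\frac{A_d(n+1)}{A_d(n)}\qquad\text{for every }n\ge1 .
\]
We do not compute the threshold on $d$, and the method does not reach $d=2,3$. It also leaves open transcendence for odd $d$, and whether the series is D-finite.

\section{Previous Works by Eden, and Hara and Slade}

Eden~\cite{Ed} encoded a polyomino by a search tree. The twigs of Klarner and Rivest~\cite{KR} and of~\cite{BS} refine this encoding by local rules. The resulting counts are too large, because distant branches may collide. Hara and Slade~\cite{HS90,HS92} corrected for such collisions in \emph{bond} trees and animals by the lace expansion of Brydges and Spencer~\cite{BrSp}. They proved that in high dimensions the number of bond trees is asymptotic to $C\lambda^nn^{-5/2}$. That work and its sequel~\cite{MS} are the closest to ours.

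We borrow several standard ideas: breadth-first spanning trees as in Penrose~\cite{Pe}, the comparison with Cayley trees~\cite{BCHS}, the differential inequality of~\cite{BFG}, the lace expansion on a tree~\cite{HS03}, the bootstrap argument (see~\cite{Sl}), finite memory~\cite{Ke}, power counting~\cite{We}, and singularity analysis~\cite{FO}. What is needed from them is proved below. The main new ingredients are a sharp bound for diagrams with arbitrarily many legs (Lemma~\ref{lem:blocks}) and the evaluation of the long loops (Lemma~\ref{lem:loop}).

\subsection{Mathematical Formulation}

Put $\Omega=2d$, and let $|x|$ be the $\ell^1$ norm. Define
\[
 D(x)=\mathbf 1_{\{|x|=1\}}/\Omega,\qquad \Theta(x)=\mathbf 1_{\{|x|\le1\}},\qquad \hat f(p)=\sum_xf(x)e^{ip\cdot x}.
\]
Integrals in $p$ are averages over $[-\pi,\pi]^d$.

\paragraph{Trees.} A \emph{tree} is a finite rooted tree in which every edge carries a unit \emph{step} of $\Z^d$ and a \emph{tag} in $[0,1]$. The position $x_v$ of a vertex is the sum of the steps from the root to $v$, and $g_v$ is the tag of the edge above $v$. To \emph{sum over trees} is to sum over the rooted trees on $\{1,\dots,n\}$, $n\ge1$, with the factor $\zeta^n/n!$, and to average over independent uniform steps and tags.

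Let $u,v$ be distinct vertices, with $v$ at least as deep as $u$. Put $U_{uv}=0$ if $u$ is the parent of $v$. Otherwise, put $U_{uv}=g_v$ if $|x_u-x_v|=1$ and $v$ is exactly one level deeper than $u$, and put $U_{uv}=\Theta(x_u-x_v)$ in all remaining cases. The weight of a tree is $W(T)=\prod_{\{u,v\}}(1-U_{uv})$. Let $y=\sum_ny_n\zeta^n$ be the sum of $W$ over all trees.

\begin{observation}\label{ob:count}
$y_n=nA_d(n)/\Omega^{n-1}$.
\end{observation}
\begin{proof}
If $W(T)\neq0$, the positions are distinct, and adjacent positions lie on consecutive levels. So $T$ is a breadth-first spanning tree of one of the $nA_d(n)$ polycubes that contain the origin. In such a polycube, a cell with $j$ neighbors on the previous level has $j$ possible parents, each of weight $\int_0^1(1-g)^{j-1}dg=1/j$.
\end{proof}

We will also need weakened interactions. Given a \emph{cutoff} $\theta:\mathbb N\to[0,1]$, replace $U_{uv}$ by $\theta(\mathrm{dist}_T(u,v))U_{uv}$. The rest of this section and all of Section~\ref{sec:bounds} apply to every cutoff, with constants that do not depend on it. Always $nA_d(n)/\Omega^{n-1}\le y_n\le n^{n-1}/n!$, so the radius of convergence $\zeta_c$ of $y$ lies in $[1/e,\Omega/\lambda_d]$.

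\paragraph{Marks and lines.} Write $f'=\zeta\,df/d\zeta$, and $f^{(k)}$ for the $k$th iterate. Then $y^{(k)}$ is the total weight of trees with $k$ labelled \emph{marks} on their vertices; marks may coincide. The \emph{skeleton} $S$ is the union of the paths from the root to the marks. Deleting its edges leaves one tree $R_a$, the \emph{rib}, at each vertex $a$ of $S$. A skeleton has no automorphisms that fix the marks. Hence summing over marked trees amounts to summing over $S$, and independently over the ribs.

To \emph{cut} an edge is to delete it and to drop the factors $1-U_{uv}$ of the pairs that it separates. This can only increase the weight, and the components are trees with their own weights $W$.

For $n\ge1$, take the weight of the once-marked trees whose mark has depth $n-1$, as a function of the position of the mark, and convolve it with $D$. Call the result the \emph{line} $L_n$, and put $L_0=\delta_0$. Then
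\[
 L_1=yD,\qquad L_{i+j}\le L_i*L_j,\qquad \sum_n\|L_n\|_1=1+y' .
\]
We set
\[
 F=\frac1{1+y'},\qquad h=\log\zeta+y,\qquad L(p,w)=\sum_n\hat L_n(p)w^n .
\]

\begin{observation}\label{ob:div}
$F\to0$ as $\zeta\uparrow\zeta_c$.
\end{observation}
\begin{proof}
Cutting a twice-marked tree just below the last common ancestor of the marks gives $y''\le y'(1+y')^2$, coefficient by coefficient. The partial sums of $y$ therefore satisfy the same inequality. If $y'(\zeta_c)$ were finite, their derivatives would stay uniformly bounded on an interval that extends beyond $\zeta_c$.
\end{proof}

\paragraph{Blocks.} For distinct $a,b\in S$ put $1-U^*_{ab}=\prod_{u\in R_a,\,v\in R_b}(1-U_{uv})$. Then
\[
 W(T)=\prod_aW(R_a)\,\sum_\Gamma\prod_{\{a,b\}\in\Gamma}(-U^*_{ab}),
\]
where $\Gamma$ runs over all sets of pairs of vertices of $S$. A pair \emph{covers} the edges of the path between its ends. Let $J$ be the part of the last sum in which $\Gamma$ covers every edge of $S$; so $J=1$ if $S$ has no edges. A \emph{block} is a marked tree with the signed weight $J\prod_aW(R_a)$. Let $b_k$ be the total weight of the blocks with $k$ marks. Define $\Pi_n$ from once-marked blocks just as $L_n$ was defined from once-marked trees; in particular $\Pi_1=yD$.

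\begin{observation}\label{ob:blocks}
As formal power series in $\zeta$,
\[
 b_k=\frac{d^ky}{dh^k},\qquad b_1=1-F,\qquad L(p,w)=\frac1{1-\sum_{n\ge1}\hat\Pi_n(p)w^n},
\]
where $d/dh=F\zeta\,d/d\zeta$.
\end{observation}
\begin{proof}
Given $\Gamma$, consider the part of $S$ that is joined to the root by covered edges. Each mark lies in this part, or beyond an uncovered edge that leaves it. Group the marks of the second kind by that edge, and let each mark of the first kind be a group of its own. Replacing each group by one mark, at the vertex where it sits or leaves, yields a block. The subtree beyond an uncovered edge, with $j$ marks, sums freely to $y^{(j)}$. Since $h'=1+y'$ and $h^{(j)}=y^{(j)}$ for $j\ge2$,
\[
 y^{(k)}=\sum_{\text{partitions }\mathcal P\text{ of }\{1,\dots,k\}}b_{|\mathcal P|}\prod_{I\in\mathcal P}h^{(|I|)} .
\]
This is Fa\`a di Bruno's formula, and it determines $b_1,b_2,\dots$ successively. The formula for $L$ follows by splitting the skeleton of a once-marked tree at all its uncovered edges.
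\end{proof}

\section{Bounds in High Dimensions}\label{sec:bounds}

For $0\le\zeta<\zeta_c$ define
\[
 K(\zeta)=\sup_{p,\ |w|\le1}|1-w\hat D(p)|\,|L(p,w)| .
\]
We first assume that $K(\zeta)\le4$, and remove this assumption in Section~\ref{sec:boot}. In this section constants depend only on their subscripts.

\subsection{Lines}

\begin{lemma}\label{lem:lines}
Suppose that $K(\zeta)\le4$. Then for $n\ge1$,
\[
 \|L_n\|_1\le C,\qquad \|L_n\|_\infty\le C_dn^{-d/2},\qquad \|L_n\|_\infty\le C_qd^{-1}n^{-q}\quad(q\in\mathbb N,\ d>4q).
\]
Also $(\Theta*L_{n_1}*\dots*L_{n_j})(0)\le C^j/d$ whenever $n_1+\dots+n_j\ge2$.
\end{lemma}
\begin{proof}
Taking $p=0$ and $w=n/(n+1)$ gives $\sum_{i\le n}\|L_i\|_1\le4e(n+1)$. So $\|L_i\|_1+\|L_{n-i}\|_1\le8e$ for some $i$, and $\|L_n\|_1\le16e^2$. In particular $y\le C$.

Next, $\binom{n+q}qL_n\le\sum_{n_0+\dots+n_q=n}L_{n_0}*\dots*L_{n_q}$. The transform of the right side is the coefficient of $w^n$ in $L(p,w)^{q+1}$. Cauchy's formula on $|w|=n/(n+1)$ gives
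\[
 \|D^{*j}*L_n\|_\infty\le C_qn^{-q}\int|\hat D|^j\,(1-|\hat D|+1/n)^{-q}dp .
\]
The choice $j=0$, $q=d$ proves the second bound. For the third, use $L_n\le y^2D^{*2}*L_{n-2}$ when $n\ge3$, and $L_n\le C/d$ when $n\le2$. With $j=2$ the integral is at most $C_q/d$ by the Cauchy--Schwarz inequality. Indeed, $\int\hat D^4\le3/\Omega^2$, while $\int(1-\hat D)^{-2q}$ is finite for $d>4q$ and, by Jensen's inequality, nonincreasing in $d$.

In the last claim, if the total length is $2$, then by parity only the value of $\Theta$ at $0$ contributes, and we get at most $y^2/\Omega$. Otherwise split off three factors $yD$, and use $\|\Theta*D^{*3}\|_\infty\le\|D^{*3}\|_\infty+\Omega\|D^{*4}\|_\infty\le C/d$.
\end{proof}

\subsection{Blocks}

Let $Z_{k,P}$ be the sum of $|J|\,|S|^P\prod_aW(R_a)$ over the $k$-marked trees whose skeleton has at least one edge. Here $|S|$ is the number of vertices of $S$.

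\begin{lemma}\label{lem:blocks}
Suppose that $K(\zeta)\le4$.
\begin{itemize}
\item[(a)] For fixed $k,P$ and all large $d$, we have $Z_{k,P}\le C_{k,P}\,d^{-1/2}y$.
\item[(b)] There is an absolute constant $d_0$ with the following property. If $d\ge d_0$ and $\theta$ vanishes above $m\le\infty$, then for all $k$ and $P$,
\[
 Z_{k,P}\le C_{d,k,P}\sum_{n\le m}n^{k+1+P-d/2}.
\]
\item[(c)] If each term is also multiplied by the number of vertices of the tree, then (b) holds with $P+1$ in place of $P$ on the right, and an extra factor $1/F$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Selecting pairs.} The root, the marks and the branch points split $S$ into at most $2k$ descending paths, called \emph{segments}. Let $\Gamma$ cover $S$. For each segment, select a pair of $\Gamma$ that covers its top edge and as many of its edges as possible. Do the same for its bottom edge. These are the \emph{end pairs}, and there are at most $4k$ of them.

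The two end pairs of a segment may leave a gap in it, with top vertex $\bar a_0$. By maximality, a pair of $\Gamma$ that covers an edge of the gap has both ends in the interior of the segment. For $j=1,2,\dots$, among the pairs that cover the edge just below $\bar a_{j-1}$, select a pair $\{a_j,\bar a_j\}$ whose lower end $\bar a_j$ is lowest. Stop when the gap is covered. These are the \emph{chain pairs}. By maximality, $a_{j+2}$ lies strictly below $\bar a_j$. All ties are broken by a fixed order. Let $N$ be the total number of chain pairs.

Each selection \emph{probes} one edge, and takes the top member of $\Gamma$ in an order on the pairs that cover this edge. The edge and the order depend only on earlier selections. Thus the sets $\Gamma$ that lead to given selections are those that contain the selected pairs and avoid certain pairs, each of which covers a probed edge. Summing over these $\Gamma$ gives $\prod(-U^*_{ab})$ over the selected pairs, times $\prod(1-U^*_{ab})$ over a family that includes every pair covering no probed edge.

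\smallskip
\emph{Diagrams.} For each selected pair, bound $U^*_{ab}$ by the sum of $\theta(\mathrm{dist}_T(u,v))\Theta(x_u-x_v)$ over $u\in R_a$ and $v\in R_b$ at tree distance at least $2$. Add to $S$ the paths that lead to these vertices, and call the result $S^+$. Its \emph{nodes} are the root, the marks, the branch points, the vertices $a,b,u,v$ of the selected pairs, and the upper ends of the probed edges. They split $S^+$ into at most $C(N+k)$ descending paths, which we also call lines.

Cut the top edge of each line. This removes all probed edges, so each component retains all its own factors $1-U$. Summing over the ribs gives $y$ for the root and $L_n$ for each line of length $n$. Join each $u$ to its $v$ by a \emph{closing edge} with weight $\Theta$. The resulting graph is a \emph{diagram}. Each closing edge forms a \emph{loop} with the path in $S^+$ between its ends. Every line lies on a loop, so its length is at most $m$.

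The \emph{amplitude} $\mathcal A$ of a diagram is the product of its edge weights, summed over the positions of all nodes except the root. For any spanning tree of the diagram, $\mathcal A$ is at most the product of the $\ell^1$ norms of the tree edges and the $\ell^\infty$ norms of the other edges.

Apart from the lengths of the lines, there are at most $C^N(N+2)^{C_k}$ diagrams. Indeed, the chain pairs of a segment follow one another in a fixed order, with a bounded number of options for each. The remaining $O(k)$ nodes can be inserted in polynomially many ways.

\smallskip
\emph{Counting long lines.} Take any $E\ge1$ lines of length at least $2$. Contract all other lines and all closing edges, and let $\rho$ be the cycle rank of the result. We claim that
\begin{equation}\label{eq:rank}
 E\le k-2+4\rho .
\end{equation}
First contract only the other lines. This gives a tree with $E$ edges, whose vertices we call \emph{clusters}. A cluster is \emph{linked} if a closing edge joins it to a different cluster. There are at most $2\rho$ linked clusters. Every leaf is linked, since its line lies on a loop.

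Suppose that $X$ is an unlinked cluster of degree $2$ that contains neither the root nor a mark. If $X$ misses $S$, it lies inside a rib and contains no end of a closing edge. Then all its nodes are branch points, and its degree is at least $3$. So $X$ meets $S$, and its two lines belong to $S$, one above $X$ and one below. Hence $X\cap S$ is a path in the interior of a segment, and $X$ contains all paths of $S^+$ that hang from it. As $X$ is unlinked, a selected pair with one end in $X$ has both ends in $X$.

Now $X\cap S$ contains a node. This node is not the upper end of the bottom edge of the segment, because the line of length $1$ below that vertex was contracted. So it is an end of a selected pair, which then lies in $X$. No end pair lies in the interior of a segment, so this is a chain pair; take the first one in $X$, say the $j$th. Then $\bar a_{j-1}\in X$. Hence the preceding chain pair, or the top end pair if $j=1$, also lies in $X$. This is a contradiction.

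Thus at most $k+1$ clusters of degree $2$ are unlinked. A tree with $V_1$ leaves and $V_2$ vertices of degree $2$ has at most $2V_1+V_2-3$ edges. Here this is at most $4\rho+(k+1)-3$, which proves~\eqref{eq:rank}.

\smallskip
\emph{Two bounds on the amplitude.} List the lengths of the lines as $n_1\ge n_2\ge\cdots$. Build a spanning tree greedily, offering first the closing edges and then the lines from the last to the first. The number of rejected lines among the first $E$ is the corresponding $\rho$. The first line is rejected, since it lies on a loop. By~\eqref{eq:rank}, if $n_{k-1+4j}\ge2$, then at least $j+1$ of the first $k-1+4j$ lines are rejected.

The spanning tree contains as many closing edges as there are rejected lines. So the norms $\|\Theta\|_1=\Omega+1$ are cancelled by the factors $d^{-1}$ of Lemma~\ref{lem:lines}, and
\begin{equation}\label{eq:A1}
 \mathcal A\le C_q^{N+k}\,n_1^{-q}\prod_{i\ge k+3}n_i^{-q/4}.
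\end{equation}
On the other hand, the loops of the odd-numbered chain pairs have no line in common. So there are at least $\max(1,N/2)$ line-disjoint loops. Keep their closing edges, and bound the others by $1$. The last claim of Lemma~\ref{lem:lines} gives
\begin{equation}\label{eq:A2}
 \mathcal A\le C^{N+k}d^{-\max(1,N/2)} .
\end{equation}

\smallskip
\emph{Summation.} For (a), take the geometric mean of \eqref{eq:A1} and \eqref{eq:A2} with $q=2(k+P+8)$. There are polynomially many ways, in $N$, to choose the $k+2$ longest lines. Summing over $n_2,\dots,n_{k+2}$ costs $n_1^{k+1}$, every further length costs a constant, and $|S|\le C(N+k)n_1$. The sum over $n_1$ converges. For large $d$ the sum over $N$ converges too, and is $O(d^{-1/2})$.

For (b), first delete the longest line, at the cost of $\|L_{n_1}\|_\infty\le C_dn_1^{-d/2}$. Up to a factor $C_d$, the remaining diagram satisfies \eqref{eq:A1} without the term $n_1^{-q}$, by the same spanning tree. It also satisfies \eqref{eq:A2} up to a factor $C_d$. To see this, replace the deleted line by the closing edge of a loop through it, and discard the at most one line-disjoint loop that used it. With $q=16$ we get
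\[
 \mathcal A\le C_{d,k}\,(Cd^{-1/4})^N\,n_1^{-d/2}\prod_{i\ge k+3}n_i^{-2},
\]
where $C$ is absolute. Summing as before proves (b).

For (c), place one more mark in the tree. If it is not on $S^+$, cut the edge by which the path to it leaves $S^+$. This multiplies the bound by at most $(1+y')|S^+|\le C(N+k)n_1/F$.
\end{proof}

\subsection{Removing the Assumption}\label{sec:boot}

\begin{lemma}\label{lem:boot}
For all large $d$ and all $0\le\zeta<\zeta_c$, we have $K(\zeta)\le3$.
\end{lemma}
\begin{proof}
The function $K$ is continuous and $K(0)=2$. So it suffices to deduce $K\le3$ from $K\le4$. By Lemma~\ref{lem:blocks}(a), $\sum_{n\ge2}n^2\|\Pi_n\|_1\le Cd^{-1/2}$. Put $G(p,w)=\sum_{n\ge2}\hat\Pi_n(p)w^n$ and $\xi=1-w\hat D(p)$. By Observation~\ref{ob:blocks},
\[
 1/L(p,w)=F+y\xi+G(0,1)-G(p,w),\qquad F+y=1-G(0,1)=1+O(d^{-1/2}).
\]
By parity, $L$ and $\xi$ are unchanged when $(p,w)$ is replaced by $(p+(\pi,\dots,\pi),-w)$. We may therefore assume that $\hat D(p)\ge0$, and then $|1-w|+1-\hat D(p)\le3|\xi|$.

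The function $\Pi_n$ is supported on $|x|\le n$ and is invariant under signed permutations of the coordinates. The average of $1-\cos(p\cdot x)$ over these symmetries is at most $Cn^2(1-\hat D(p))$. Hence $|G(0,1)-G(p,w)|\le Cd^{-1/2}|\xi|$. Finally, $\mathrm{Re}(1/\xi)\ge1/2$, so $|F+y\xi|\ge(F+y)|\xi|/2$. Thus $|1/L|\ge|\xi|/3$ for large $d$.
\end{proof}

From now on, Lemmas~\ref{lem:lines} and~\ref{lem:blocks} hold throughout $[0,\zeta_c)$. The series $b_k$ that we use converge absolutely there, so Observation~\ref{ob:blocks} holds for functions on the disc $|\zeta|<\zeta_c$. For fixed $k$ and large $d$,
\begin{equation}\label{eq:b}
 |b_k(\zeta)-y(\zeta)|\le C_kd^{-1/2}y(|\zeta|),\qquad F+y=1+O(d^{-1/2}),\qquad \frac{dF}{dh}=-b_2,\qquad (F^2)'=-2b_2 .
\end{equation}

\section{The Ratio Sequence}

In this section $\theta\equiv1$, so that $\zeta_c=\Omega/\lambda_d$. Monotonicity is a statement about second differences, so we need an expansion that goes several terms beyond the leading one and is uniform in $d$.

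\begin{proposition}\label{prop:exp}
Fix $M\ge0$. For all large $d$ and all $n\ge1$,
\[
 A_d(n)=\frac{\lambda_d^n}{\Omega\,n^{5/2}}\Big(c_0(d)+\frac{c_1(d)}n+\dots+\frac{c_M(d)}{n^M}+O(n^{-M-1})\Big),
\]
with an error bound independent of $d$. As $d\to\infty$, the $c_i(d)$ tend to the coefficients of Stirling's series for $n^{n+1/2}e^{-n}/n!$.
\end{proposition}

\begin{proof}
For fixed $n$, collisions have probability $O(1/d)$, so $y_n\to n^{n-1}/n!$ as $d\to\infty$. By \eqref{eq:b} and Observation~\ref{ob:div}, $y(\zeta_c)\to1$. Fatou's lemma forces $\zeta_c\to1/e$. Since $\sum_n n^{n-1}e^{-n}/n!=1$, it follows that
\begin{equation}\label{eq:scheffe}
 \sum_n\big|y_n\zeta_c^n-n^{n-1}e^{-n}/n!\big|\longrightarrow0 .
\end{equation}
Put $\sigma=\zeta/\zeta_c$ and $t=1-\sigma$. The limiting series $\omega(\sigma)$ satisfies $\omega=\sigma e^{\omega-1}$ and $|\omega|\le1$ in the unit disc. So $\mathrm{Re}(\omega/\sigma)\ge e^{-2}\cos1$. By \eqref{eq:b} and \eqref{eq:scheffe}, $b_2/\sigma\to\omega/\sigma$ uniformly in the disc. Integrating $(F^2)'=-2b_2$ from $\sigma=1$, where $F=0$, gives
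\[
 F=\sqrt t\,\sqrt H,\qquad H=2\int_0^1\frac{b_2}\sigma\Big|_{\sigma=1-\tau t}\,d\tau,\qquad \mathrm{Re}\,H\ge c>0,\quad |H|\le C .
\]

Say that a function on the disc has \emph{order} $j$ if it equals a polynomial in $\sqrt t$ of degree less than $j$, plus $O(|t|^{j/2})$. The coefficients and the error must be bounded uniformly for large $d$. Put $b_0=y$. Each $b_k$ has order $0$, and
\[
 \frac{db_k}{d\sigma}=\frac{b_{k+1}}{\sigma\sqrt t\,\sqrt H}.
\]
If $b_2$ and $b_{k+1}$ have order $j$, then so has $1/\sqrt H$, and integration shows that $b_k$ has order $j+1$. By induction, each $b_k$ has any prescribed order once $d$ is large enough.

Let $j=M+3$. Repeated differentiation of $y'=1/F-1$, using $b_k'=b_{k+1}/F$, shows that $F^{2j-1}y^{(j)}$ is a fixed polynomial in $F,b_2,\dots,b_j$. Therefore
\[
 y^{(j)}=t^{1/2-j}Q(\sqrt t)+O(|t|^{-3/2}),
\]
where $Q$ has degree less than $2j-4$ and bounded coefficients. No integer power $t^{-l}$ occurs on the right. Otherwise $2\le l<j$, and integrating $j$ times with respect to $\log\sigma$ along the real axis would give $y$ a term $t^{j-l}\log t$. This is impossible, because $y$ has order $2j$.

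Now compare the coefficients of $\sigma^n$. On the left we get $n^jy_n\zeta_c^n$. The coefficient in $t^{-\gamma}$ is $n^{\gamma-1}$ times an asymptotic series in $1/n$. The error contributes $O(n^{1/2})$, by Cauchy's formula on $|\sigma|=n/(n+1)$. With Observation~\ref{ob:count}, this proves the expansion. The $c_i(d)$ are bounded. By \eqref{eq:scheffe}, every limit point of them gives an expansion of $n^{n+1/2}e^{-n}/n!$, and that expansion is unique.
\end{proof}

\begin{theorem}\label{thm:ratio}
For all sufficiently large $d$, the sequence $(1+1/n)^2r_n$ increases strictly to $\lambda_d$, and $(1+1/n)^{5/2}r_n$ decreases strictly to $\lambda_d$, over all $n\ge1$. In particular, $r_n$ and $A_d(n)^{1/n}$ are strictly increasing.
\end{theorem}

\begin{proof}
We must show that the second difference of $\log(n^aA_d(n))$ is positive for $a=2$ and negative for $a=5/2$. By Proposition~\ref{prop:exp} with $M=3$, it equals
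\[
 \frac{5/2-a}{n^2}+\frac{2c_1(d)/c_0(d)}{n^3}+O(n^{-4})
\]
for large $n$, uniformly in large $d$, and $c_1/c_0\to-1/12$. This gives the required signs for $n\ge n_0$, with $n_0$ independent of $d$.

For each of the finitely many smaller $n$, we have $(1+1/n)^ar_n/\Omega\to(1+1/n)^{n-2+a}$ as $d\to\infty$. Classically, $(1+1/n)^n$ increases strictly and $(1+1/n)^{n+1/2}$ decreases strictly. So the signs are correct for these $n$ too, when $d$ is large.

Both sequences tend to $\lambda_d$ by Proposition~\ref{prop:exp}. Dividing the first by $(1+1/n)^2$ shows that $r_n$ increases. Thus $\log A_d(n)$ is strictly convex and vanishes at $n=1$, so $\frac1n\log A_d(n)$ increases.
\end{proof}

\section{Transcendence}

\begin{theorem}\label{thm:trans}
For all sufficiently large even $d$, the series $\sum_nA_d(n)z^n$ is not algebraic over $\mathbb C(z)$.
\end{theorem}

Fix a large even $d$, and put
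\[
 \kappa=d/2-2,\qquad k=\kappa+1 .
\]
For $\theta\equiv1$, the variable $h$ increases from $-\infty$ to a finite value $h_c$ as $\zeta$ runs over $(0,\zeta_c)$. Write $y=B(h)$. For $\varphi>0$ consider the $k$th difference
\[
 \Delta f=\sum_{j=1}^{k+1}(-1)^{j-1}\binom k{j-1}f(h_c-j\varphi).
\]

\begin{proposition}\label{prop:diff}
For small $\varphi$, the quantity $-\Delta B/\varphi^\kappa$ lies between two positive constants.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
If the series is algebraic, then so is $y$, by Observation~\ref{ob:count}. Then $y$ and $h_c-h$ are convergent Puiseux series in $\zeta_c-\zeta$. Inverting the second gives a convergent Puiseux series $B(h_c-\varphi)=\sum_\gamma e_\gamma\varphi^\gamma$. Hence
\[
 \Delta B=\sum_\gamma e_\gamma\varphi^\gamma\sum_{j=1}^{k+1}(-1)^{j-1}\binom k{j-1}j^\gamma .
\]
The inner sum vanishes at $\gamma=\kappa$, because $\kappa$ is an integer with $0\le\kappa<k$. So the leading exponent of $\Delta B$ cannot be $\kappa$. This contradicts Proposition~\ref{prop:diff}.
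\end{proof}

To prove the proposition, we compare polycubes with a model that ignores long loops. That model is too smooth to contribute much to $\Delta B$, and the effect of the long loops has a definite sign.

\subsection{Switching On the Long Loops}

Fix $0<\eps\le1$, to be chosen at the end, and let $m=\lfloor\eps/\varphi\rfloor$. For $s\in[0,1]$, use the cutoff that equals $1$ up to distance $m$, and equals $s$ beyond it. A subscript $s$ on $y$, $F$ or $B$ refers to this model; thus $B_1=B$. From now on, constants may depend on $d$, but not on $\eps$ or $s$. The symbol $o(1)$ refers to $\varphi\to0$ with $\eps$ fixed, and is uniform in $s$.

For $\zeta$ below the critical point of the model $s=0$, put $Y=-\partial y_s/\partial s$. This is a sum over trees and over pairs $\{u,v\}$ at distance greater than $m$. Its nonnegative terms are $U_{uv}$ times the factors of all other pairs. Let $o$ be the last common ancestor of $u$ and $v$, at distances $n_1$ and $n_2$ from them. Cutting just below $o$, and using Lemma~\ref{lem:lines}, gives
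\begin{equation}\label{eq:Y}
 0\le F_sY\le\sum_{n_1+n_2>m}(\Theta*L_{n_1}*L_{n_2})(0)\le C\sum_{n_1+n_2>m}(n_1+n_2)^{-d/2}\le Cm^{-\kappa}.
\end{equation}

\begin{lemma}\label{lem:domain}
For small $\varphi$ and all $s$, the interval $[h_c-(k+1)\varphi,\,h_c-\varphi]$ lies in the domain of $B_s$, and on it $\partial_sB_s=-F_sY$. At $h=h_c-j\varphi$, $1\le j\le k+1$, we have $F_s=(\alpha+\beta j)\varphi+O(\varphi^2)$. Here $\alpha$ and $\beta$ depend on $s$ and $\varphi$, and both $\beta$ and $\alpha+\beta$ lie in $[1/5,3]$.
\end{lemma}
\begin{proof}
By \eqref{eq:b}, in each model $b_3$ is bounded, and $b_2\in[1/2,2]$ wherever $F\le1/4$. Choose $\zeta_*$ with $F_0(\zeta_*)=\varphi/12$. At a fixed $\zeta$ we have $F_0\le F_s\le F_1$. So \eqref{eq:Y} gives $0\le y_s-y_1\le Cm^{-\kappa}/\varphi=o(\varphi^2)$ for $\zeta\le\zeta_*$.

Put $\tau=(\varphi/12)^2$. Since $y_0$ and $y_1$ are convex in $\log\zeta$, comparing their increments over $[\zeta_*e^{-\tau},\zeta_*]$ gives $y_1'(\zeta_*)\ge y_0'(\zeta_*e^{-\tau})-o(1)$. By \eqref{eq:b}, $F_0(\zeta_*e^{-\tau})^2\le5\tau$. Hence $F_1(\zeta_*)\le\varphi/4$.

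As $dF/dh=-b_2$, the value of $h$ at $\zeta_*$ lies in $[h_c-\varphi/2,\,h_c]$ when $s=1$. For other $s$ it is larger, by $o(\varphi^2)$. This proves the claim on the domain. Taylor's formula for $F_s$ as a function of $h$, about this point, gives the last claim with $\beta=b_2(\zeta_*)$. Finally, differentiating $y_s=B_s(\log\zeta+y_s)$ in $s$ gives $\partial_sB_s=(1-b_1)\partial_sy_s=-F_sY$.
\end{proof}

\subsection{Evaluation of the Long Loops}

\begin{lemma}\label{lem:loop}
At the points $h=h_c-j\varphi$, $1\le j\le k+1$,
\[
 m^\kappa F_sY=c\int_1^\infty x^{-\kappa-1}e^{-\eps(\alpha+\beta j)x/\Lambda}\,dx+o(1),
\]
where $c\ge0$ and $\Lambda\in[1/2,2]$ may depend on $s$ and $\varphi$, but not on $j$. There are $c_*,s_*>0$, independent of $\eps$, such that $c\ge c_*$ whenever $s\le s_*$.
\end{lemma}

\begin{proof}
It suffices to prove the claim along a subsequence of any sequence of pairs $(s,\varphi)$ with $\varphi\to0$. We may thus assume that each bounded quantity below converges. We drop the subscript $s$.

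\smallskip
\emph{Step 1: Typical lengths.} For small $\eta>0$ let
\[
 \mathcal R=\{(x_1,x_2):\ \eta\le x_1,x_2\le1/\eta,\ \ |x_1-x_2|\ge\eta,\ \ x_1+x_2\ge1+\eta\}.
\]
By \eqref{eq:Y}, keeping only the terms with $(n_1,n_2)\in m\mathcal R$ lowers $m^\kappa FY$ by at most $\delta(\eta)+o(1)$, where $\delta(\eta)\to0$ as $\eta\to0$. We order the pair $u,v$, which introduces a factor $1/2$. Deleting the two edges below $o$ leaves three once-marked trees: $T_0$ with mark $o$, and the \emph{arms} $T_1,T_2$ with marks $u,v$. Each arm includes its entering step and tag.

\smallskip
\emph{Step 2: Localizing the interaction.} Fix an integer $r$. Among the factors that couple different $T_i$, keep two kinds only. The first come from pairs with both vertices within tree distance $r$ of $o$; call their product $\Psi$. The second come from pairs $\{\tilde u,\tilde v\}$ with $\tilde u$ within distance $r$ of $u$, and $\tilde v$ within distance $r$ of $v$. For large $m$, such vertices are more than $m$ apart and are not on consecutive levels. So, together with $U_{uv}$, these factors give
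\[
 \Phi=\Theta(x_u-x_v)\prod_{(\tilde u,\tilde v)\ne(u,v)}\big(1-s\,\Theta(x_{\tilde u}-x_{\tilde v})\big).
\]

The product of the omitted factors differs from $1$ by at most the sum of $\Theta$ over the omitted pairs. Mark such a pair, and cut into lines. We obtain a free path from the root, of total weight at most $y'$, and a graph formed by three strands between two nodes. Two strands, of lengths $\ell\le\ell'$, make up the original loop, so $\ell+\ell'=n_1+n_2$. The third, of length $\ell''$, passes through the new pair. We have $\ell+\ell''>r$, because the pair was omitted and both arms are longer than $r$.

Take the $\ell^\infty$ norms of the longest line in the strand $\ell'$, and of the longest line in the other two strands. This bounds the amplitude by $C(n_1+n_2)^{-d/2}(\ell+\ell'')^{-d/2}$. Given $n_1,n_2,\ell,\ell''$, there are at most $C(\ell+\ell'')^2$ choices for the lengths of the lines. So the omission changes $m^\kappa FY$ by at most
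\[
 C\sum_{\ell+\ell''>r}(\ell+\ell'')^{2-d/2}\le C/r .
\]

\smallskip
\emph{Step 3: Splitting into blocks.} Let $\nu$ be the signed measure given by the weights of once-marked blocks, each with an entering step and tag. Its total mass is $b_1=1-F$. By Lemma~\ref{lem:blocks}(b),
\begin{equation}\label{eq:mom}
 \int|S|^P\,d|\nu|\le C,\qquad P=d/2-4 .
\end{equation}
As in Observation~\ref{ob:blocks}, the weight of each $T_i$ is a sum, over the ways of splitting it into consecutive blocks, of products of $\nu$-weights. The factor $\Psi$ depends only on the last $r+1$ blocks of $T_0$ and the first $r+1$ blocks of each arm. The factor $\Phi$ depends only on the last $r+1$ blocks of each arm and on $x=x_u-x_v$. Call these $5(r+1)$ blocks \emph{special}.

The other blocks of $T_0$ sum to $1/F$. The terms in which $T_0$ has at most $r$ blocks have total variation $O_r(1)$, and they contribute $o(1)$ to $m^\kappa FY$.

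If the special blocks of $T_i$ have total length $l_i$, then the blocks between them sum to $L_{n_i-l_i}$. Discard the terms in which an arm has fewer than $2r+2$ blocks, or in which $l_i>m^{1/4}$. By \eqref{eq:mom} and $\|L_n\|_1\le C$, the discarded part of an arm has total variation $O_{r,\eta}(m^{-1/4})$. For a fixed position of its mark, both the whole arm and its retained part have total variation $O_{r,\eta}(m^{-d/2})$. There are $O_\eta(m^2)$ pairs $(n_1,n_2)$, so discarding in one arm and then in the other costs $o(1)$. Up to the errors listed so far, $m^\kappa FY$ therefore equals
\begin{equation}\label{eq:main}
 \frac12\int\Psi\sum_{|x|\le1}\Phi\cdot\Big[m^\kappa\sum_{(n_1,n_2)\in m\mathcal R}(L_{n_1-l_1}*L_{n_2-l_2})(x-a)\Big]\,d\nu^{\otimes5(r+1)} .
\end{equation}
The integral is over special blocks with $l_1,l_2\le m^{1/4}$, and the shift $a$ that they produce has $|a|\le2m^{1/4}$.

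\smallskip
\emph{Step 4: The bracket.} Put
\[
 \Lambda=\sum_nn\hat\Pi_n(0),\qquad V=\frac1\Omega\sum_{n,x}\|x\|_2^2\,\Pi_n(x),\qquad \mu=\lim\frac{mF}\Lambda=\lim\frac{\eps(\alpha+\beta j)}\Lambda .
\]
By Lemma~\ref{lem:blocks}(a) and \eqref{eq:b}, $\Lambda$ and $\Omega V$ lie in $[1/2,2]$. For $\xi\in\mathbb R^d$ and $\tau>0$, Observation~\ref{ob:blocks} and \eqref{eq:mom} give
\[
 m^{-1}L(\xi/\sqrt m,\,e^{-\tau/m})\longrightarrow\big(\Lambda\mu+\Lambda\tau+V\|\xi\|_2^2\big)^{-1}.
\]
Since $|\hat L_n|\le C$, convergence of Laplace transforms implies that
\[
 m^{-1}\sum_n\hat L_n(\xi/\sqrt m)\,\delta_{n/m}\longrightarrow\Lambda^{-1}e^{-x(\mu+V\|\xi\|_2^2/\Lambda)}\,dx
\]
on every bounded interval. With an extra factor $(-1)^n$ the limit is $0$, because $L(\xi/\sqrt m,-e^{-\tau/m})$ is bounded by Lemma~\ref{lem:boot}.

By \eqref{eq:mom}, the first $P$ derivatives of $1/L(p,w)$ in $w$ are bounded on $|w|\le1$. Integrating by parts $P$ times on the unit circle, and using Lemma~\ref{lem:boot}, we get
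\[
 |\hat L_n(p)|\le C\big(1+n(1-|\hat D(p)|)\big)^{-P}.
\]
Write the bracket in \eqref{eq:main} as an integral over $p$. Rescale by $\sqrt m$ around $p=0$ and around $p=(\pi,\dots,\pi)$. Dominated convergence applies, since $4P>d$. The second point carries the factor $(-1)^{n_1+n_2}$ and contributes nothing. Hence, uniformly in $l_1,l_2,a$, the bracket tends to
\[
 \frac1{\Lambda^2}\Big(\frac\Lambda{4\pi V}\Big)^{d/2}\int_{\mathcal R}(x_1+x_2)^{-d/2}e^{-\mu(x_1+x_2)}\,dx_1\,dx_2 .
\]
As $\eta\to0$, the last integral tends to $\int_1^\infty x^{-\kappa-1}e^{-\mu x}dx$.

\smallskip
\emph{Step 5: Independence of $j$.} We have $d\log\zeta/dh=F=O(\varphi)$, so $\log\zeta$ varies by $O(\varphi^2)$ over the $k+1$ points. The weight of a block depends on $\zeta$ only through the power of $\zeta$ that counts its vertices. By Lemma~\ref{lem:blocks}(c), $\nu$ therefore varies by $O(\varphi)$ in total variation, even after multiplication by $|S|^2$. So the limits of $\Lambda$, $V$ and $\int\Psi\sum_x\Phi\,d\nu^{\otimes5(r+1)}$ do not depend on $j$.

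Consider the limit of the vector $(m^\kappa FY)_{j=1}^{k+1}$. It lies within $\delta(\eta)+C/r$ of a multiple of the vector of integrals over $\mathcal R$. Letting $r\to\infty$ and $\eta\to0$ shows that it is a multiple of the vector of integrals in the statement. The multiple $c$ is nonnegative, because $Y\ge0$.

\smallskip
\emph{Step 6: Positivity.} Take $\eta=1/10$; Step 1 only lowers $Y$. When $m\ge2r$, the vertices within distance $r$ of $u$ occupy distinct cells, so there are at most $(2r+1)^d$ of them. The same holds for $v$. Thus $\Phi\ge\Theta(x)/2$ if $s\le s_*(r)$. Make this replacement after Step 2, while all weights are still nonnegative.

Next, apply the splitting of Step 3 to all twice-marked trees, keeping only $\Psi$ among the coupling factors. This gives
\[
 b_2F^{-3}=y''\le F^{-3}\int\Psi\,d\nu^{\otimes3(r+1)}+O_r(F^{-2}).
\]
So the last integral is at least $1/2-o(1)$. Steps 3 and 4 now give $\lim m^\kappa FY\ge c'-C/r$. Here $c'>0$ is independent of $r$, and also of $\eps$, since $\mu\le C$. Fixing $r>2C/c'$ completes the proof.
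\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diff}]
By Lemma~\ref{lem:domain},
\[
 -\Delta B=-\Delta B_0+\int_0^1\Delta(F_sY)\,ds .
\]
The $k$th derivative of $B_0$ is $b_k$ in the model $s=0$, whose cutoff vanishes above $m$. Since $k+1=d/2$, Lemma~\ref{lem:blocks}(b) gives $|b_k|\le Cm$. Hence
\[
 |\Delta B_0|\le Cm\varphi^k\le C\eps\varphi^\kappa .
\]
By Lemma~\ref{lem:loop},
\[
 m^\kappa\Delta(F_sY)=c\int_1^\infty x^{-\kappa-1}e^{-\eps(\alpha+\beta)x/\Lambda}\big(1-e^{-\eps\beta x/\Lambda}\big)^k\,dx+o(1).
\]
The integrand is positive, and the range $1/\eps\le x\le2/\eps$ alone contributes at least a constant times $\eps^\kappa$. We have $c\ge0$ for all $s$, and $c\ge c_*$ for $s\le s_*$. Since $m\sim\eps/\varphi$, it follows that
\[
 -\Delta B\ge\big(c''-C\eps+o(1)\big)\varphi^\kappa ,
\]
where $c''>0$ and $C$ do not depend on $\eps$. Fix $\eps<c''/(2C)$ to obtain the lower bound. For this $\eps$, the upper bound follows from \eqref{eq:Y} and the estimate on $\Delta B_0$.
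\end{proof}

\end{document}
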